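\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Kdim{\operatorname{Kdim}}
\def\coker{\operatorname{coker}}
\def\ad{\operatorname{ad}}
\def\ot{\otimes}
\def\kk{\Bbbk}
\def\dt{\delta}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\mk{\mathfrak}

\begin{document}
\title{The Krull Cohen-Macaulay property of Hopf algebras and group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K. Brown asked whether an affine Noetherian Hopf algebra that is Cohen-Macaulay with respect to Krull dimension must satisfy a polynomial identity. We show that the answer is no. In fact, the group algebra of a polycyclic-by-finite group is Krull Cohen-Macaulay if and only if the group is abelian-by-finite, or the group is nilpotent-by-finite and the field is algebraic over a finite field. In the positive direction, we prove that all simple modules over a Krull Cohen-Macaulay, Artin-Schelter Gorenstein Hopf algebra are finite dimensional. If such an algebra is affine over an uncountable field and its rational primes are primitive, then it does satisfy a polynomial identity.
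\end{abstract}

\maketitle

\section*{Introduction}

The Cohen-Macaulay condition says that the grade of a module is its codimension. Over a noncommutative algebra, codimension can be measured by Gelfand-Kirillov (GK) dimension or by Krull dimension. The first choice is the usual one for Hopf algebras. Wu and Zhang proved in \cite{wz} that an affine Noetherian Hopf algebra satisfying a polynomial identity (PI) is Auslander-Gorenstein, Artin-Schelter (AS) Gorenstein and GK Cohen-Macaulay. Many other GK Cohen-Macaulay Hopf algebras are listed in Brown's report \cite{br}, among them enveloping algebras and quantum groups.

Much less is known about the second choice. In the affine Noetherian PI case the two dimensions agree, so these Hopf algebras are Krull Cohen-Macaulay. Brown observed that the enveloping algebra of a complex Lie algebra is not Krull Cohen-Macaulay if the Lie algebra is semisimple, two dimensional non-abelian, or the three dimensional Heisenberg algebra. In the remarks closing Section 3.2 of \cite{br}, he raised the following question: does the Krull Cohen-Macaulay property always fail for an affine Noetherian Hopf algebra that is not PI?

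We answer this question in the negative. The group algebra of the integral Heisenberg group over a finite field is Krull Cohen-Macaulay and is not PI (Example \ref{heis}). This is a case of a classification of the Krull Cohen-Macaulay group algebras of polycyclic-by-finite groups over all fields (Theorem \ref{main}). The outcome differs from that for GK dimension, where exactly the abelian-by-finite groups occur, whatever the field \cite[Thm. 3.3(iv)]{br}.

We also explain why the answer depends on the field. Using the homological integral of Lu, Wu and Zhang \cite{lwz}, we show that over an AS-Gorenstein Hopf algebra the modules of maximal grade are exactly the nonzero finite dimensional ones (Theorem \ref{top}). This is immediate for a GK Cohen-Macaulay algebra, but here no assumption is made on growth, global dimension or the Auslander condition. It follows that the Krull Cohen-Macaulay property forces every simple module to be finite dimensional (Theorem \ref{simple}). Over large fields this is a strong restriction. It confirms Brown's expectation for all connected Hopf algebras of finite GK dimension over an algebraically closed field of characteristic zero (Proposition \ref{conn}), which includes his three examples.

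Over an arbitrary uncountable field our positive result, Theorem \ref{pi}, is conditional. It assumes the AS-Gorenstein property, which is conjectured for all Noetherian Hopf algebras \cite{bg,br}. It also assumes that rational primes are primitive, which is part of a conjecture of Bell and Leung \cite{bl} for complex Hopf algebras of finite GK dimension. We have not been able to remove these two hypotheses.

Section 1 collects what we need on grade, Krull dimension, homological integrals and polycyclic groups. Section 2 deals with modules of maximal grade and contains the positive results. In Section 3 we prove the classification for group algebras and give the counterexample.

Throughout, $\kk$ is an arbitrary field unless stated otherwise, and $\ot$ means $\ot_\kk$. We call $\kk$ \emph{absolute} if it is algebraic over a finite field.

\section{Preliminaries}

Noetherian means left and right Noetherian, and modules are left modules unless we say otherwise. We write $\Kdim M$ for the Krull dimension of a module $M$ in the sense of \cite[Ch. 6]{mr}. For a Hopf algebra we use Sweedler's notation $\Delta(h)=h_1\ot h_2$, and the tensor product of two modules carries the diagonal action.

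The antipode $S$ of a Noetherian Hopf algebra is bijective \cite[Thm. 6.1]{sc}. It therefore converts any of the statements below about left modules into the same statement about right modules.

\subsection{Grade and Krull dimension}

Let $A$ be a Noetherian algebra. The \emph{grade} of a finitely generated module $M$ is
$$j(M)=\inf\{i\mid \Ext^i_A(M,A)\neq 0\}.$$
If $A$ has finite injective dimension $d$ on both sides, then $j(M)\leq d$ whenever $M\neq 0$ \cite[Rem. 2.2(1)]{le}. In this case we put $\dt(M)=d-j(M)$, with $\dt(0)=-\infty$.

\begin{defn}
Let $A$ be a Noetherian algebra.
\begin{enumerate}
\item[(i)] $A$ is \emph{Auslander-Gorenstein} if it has finite injective dimension on both sides and $j(N)\geq i$ for every finitely generated left or right module $M$ and every submodule $N$ of $\Ext^i_A(M,A)$.
\item[(ii)] $A$ is \emph{Krull Cohen-Macaulay} (Krull-CM for short) if $\Kdim A$ is finite and
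$$\Kdim M+j(M)=\Kdim A$$
for every nonzero finitely generated left or right module $M$.
\end{enumerate}
\end{defn}

The following facts can be found in \cite[\S 2 and Prop. 4.5]{le}.

\begin{lem}\label{lev}
Let $A$ be Auslander-Gorenstein and $M$ a nonzero finitely generated module.
\begin{enumerate}
\item[(a)] For every submodule $N$, we have $\dt(M)=\max\{\dt(N),\dt(M/N)\}$.
\item[(b)] In a descending chain of submodules of $M$, only finitely many factors $N$ satisfy $\dt(N)=\dt(M)$.
\item[(c)] If all nonzero submodules of $M$ have the same grade $j$, then $M$ embeds in the finitely generated module
$$\widetilde M=\Ext^j_{A^{op}}(\Ext^j_A(M,A),A).$$
The embedding is compatible with the endomorphisms of $M$.
\end{enumerate}
\end{lem}

Part (b) and induction on $\dt(M)$ give
\begin{equation}\label{ineq}
\Kdim M\leq \dt(M).
\end{equation}

\begin{lem}\label{crit}
An Auslander-Gorenstein algebra $A$ is Krull-CM if and only if $\Kdim M=\dt(M)$ for every nonzero finitely generated left or right module $M$.
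\end{lem}
\begin{proof}
Let $d$ be the injective dimension. If the equality always holds, then $\Kdim A=\dt(A)=d$, and $A$ is Krull-CM.

Conversely, let $A$ be Krull-CM. Some finitely generated module $M$ has $\Ext^d_A(M,A)\neq0$, and this Ext module has grade $d$ by the Auslander condition. Hence $\Kdim A\geq d$. By (\ref{ineq}) we get $\Kdim A=d$, which gives the equality.
\end{proof}

A nonzero finitely generated module $C$ is called \emph{critical} if $\dt(C/N)<\dt(C)$ for all nonzero submodules $N$. By Lemma \ref{lev}(a), every nonzero submodule of a critical module $C$ has the same grade as $C$. By the ascending chain condition, every nonzero finitely generated module $M$ has a critical quotient $C$ with $\dt(C)=\dt(M)$.

The next lemma is a form of the principal ideal theorem. We give the short argument.

\begin{lem}\label{pit}
Let $A$ be Auslander-Gorenstein, $C$ a critical module, and $f$ an endomorphism of $C$ that is neither zero nor surjective. Then $f$ is injective and $\dt(C/fC)=\dt(C)-1$.
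\end{lem}
\begin{proof}
The nonzero submodule $fC\cong C/\ker f$ satisfies $\dt(fC)=\dt(C)$, so $\ker f=0$. Put $j=j(C)$. Since $C$ is critical, $j(C/fC)\geq j+1$.

Suppose that $j(C/fC)\geq j+2$. The long exact sequence for
$$0\to C\xrightarrow{f}C\to C/fC\to0$$
shows that $f$ induces an automorphism of $\Ext^j_A(C,A)$. Hence it extends to an automorphism $\tilde f$ of $\widetilde C$. The chain
$$C\subseteq \tilde f^{-1}C\subseteq \tilde f^{-2}C\subseteq\cdots$$
in the Noetherian module $\widetilde C$ is stationary. This gives $fC=C$, a contradiction.
\end{proof}

\subsection{Homological integrals}

\begin{defn}[cf. \cite{lwz,bz}]
A Noetherian Hopf algebra $H$ is \emph{AS-Gorenstein} of dimension $d$ if it has injective dimension $d<\infty$ on both sides and, for both the left and the right trivial module, $\Ext^i_H(\kk,H)$ is zero for $i\neq d$ and one dimensional for $i=d$. The one dimensional left module
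$$\textstyle\int^r=\Ext^d_{H^{op}}(\kk,H)$$
is the \emph{right homological integral} of $H$.
\end{defn}

\begin{lem}\label{known}
Let $H$ be a Noetherian Hopf algebra.
\begin{enumerate}
\item[(a)] If $W$ is a finite dimensional module, then $\Ext^i_H(W,H)$ is isomorphic as a vector space to a direct sum of $\dim W$ copies of $\Ext^i_H(\kk,H)$.
\item[(b)] Suppose that $H$ has injective dimension $d<\infty$, that all the groups $\Ext^i_H(\kk,H)$ are finite dimensional on both sides, and that $\Ext^d_H(\kk,H)\neq0$. Then $H$ is AS-Gorenstein.
\end{enumerate}
\end{lem}

Part (a) is from \cite[\S 1]{bg}. It holds because $\Ext^i_H(W,H)\cong\Ext^i_H(\kk,\Hom_\kk(W,H))$ and $\Hom_\kk(W,H)$ is free of rank $\dim W$. Part (b) is \cite[Lemma 3.2]{bz}; see also \cite[Lemma 2.4(ii)]{br}.

We also use a theorem of Iwanaga \cite{iw}. Over a Noetherian ring of finite injective dimension on both sides, a module has finite projective dimension if and only if it has finite injective dimension.

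\subsection{Polycyclic groups}

We write $h(G)$ for the Hirsch length of a polycyclic-by-finite group $G$, and $G'$ for its commutator subgroup.

\begin{thm}\label{poly}
Let $G$ be a polycyclic-by-finite group.
\begin{enumerate}
\item[(a)] \cite[Thm. 6.7]{bz} The algebra $\kk G$ is Noetherian, Auslander-Gorenstein and AS-Gorenstein, of injective dimension $h(G)$.
\item[(b)] (Mal'cev; \cite[15.1.6]{ro}) There is a normal subgroup $G_0$ of finite index such that $G_0'$ is nilpotent.
\item[(c)] (Hall; \cite[5.2.10]{ro}) If $F$ is a nilpotent normal subgroup of $G$ and $G/F'$ is nilpotent, then $G$ is nilpotent.
\item[(d)] \cite[\S 3]{ha} If $\kk$ is absolute and $G$ is nilpotent, then all simple $\kk G$-modules are finite dimensional. If $\kk$ is not absolute and $G$ is polycyclic but not abelian-by-finite, then $\kk G$ has an infinite dimensional simple module.
\item[(e)] \cite{be} Let $t$ be an automorphism of $\Lambda=\ZZ^r$ all of whose positive powers act irreducibly on $\QQ\ot_\ZZ\Lambda$. Then every nonzero $t$-stable ideal of the group algebra $\kk\Lambda$ has finite codimension.
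\end{enumerate}
\end{thm}

Let $N$ be a normal subgroup of $G$. The following properties of Krull dimension come from the theory of skew Laurent extensions and finite normalizing extensions \cite[\S 6.5 and \S 10.1]{mr}.
\begin{enumerate}
\item[(K1)] If $G/N$ is infinite cyclic, then $\Kdim(\kk G\ot_{\kk N}M)\leq\Kdim M+1$ for every finitely generated $\kk N$-module $M$.
\item[(K2)] If $G/N$ is finite, then the Krull dimension of a finitely generated module is unchanged by restriction from $G$ to $N$ and by induction from $N$ to $G$.
\end{enumerate}

\section{Modules of maximal grade}

For a finitely generated module $M$ over a Noetherian algebra, let $M_f$ denote its largest finite dimensional submodule. We will show that over an AS-Gorenstein Hopf algebra the top Ext group of $M$ depends only on $M_f$. The idea is to express this group through maps from the homological integral into a tensor product, and to note that such a map involves only a finite dimensional submodule of each factor.

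The first lemma is Poincar\'e duality in top degree (cf. \cite{bz}), in a form that does not require finite global dimension.

\begin{lem}\label{dual}
Let $H$ be an AS-Gorenstein Hopf algebra of dimension $d$. For modules $N$ of finite injective dimension there is a natural isomorphism
$$\textstyle\Tor^H_d(\kk,N)\cong\Hom_H(\int^r,N).$$
\end{lem}
\begin{proof}
Let $P_\bullet$ be a resolution of the right module $\kk$ by finitely generated projectives. Put $P_i^*=\Hom_{H^{op}}(P_i,H)$ and $P^*_{-1}=0$. The complex
$$0\to P_0^*\to P_1^*\to P_2^*\to\cdots$$
of projective left modules is exact except in degree $d$, where its cohomology is $\int^r$. Set $C_i=\coker(P^*_{i-1}\to P^*_i)$ and $B=C_d/\int^r$. We have exact sequences
$$0\to B\to P^*_{d+1}\to C_{d+1}\to0,\qquad 0\to C_i\to P^*_{i+1}\to C_{i+1}\to0\quad(i>d).$$
Thus $B$ and $C_{d+1}$ are $n$-th syzygies for every $n$. Since $N$ has finite injective dimension,
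$$\Ext^1_H(B,N)=\Ext^1_H(C_{d+1},N)=0.$$

Now $P_\bullet\ot_HN\cong\Hom_H(P^*_\bullet,N)$, so
$$\Tor_d^H(\kk,N)\cong\coker\big(\Hom_H(P^*_{d+1},N)\to\Hom_H(C_d,N)\big).$$
The vanishing of $\Ext^1_H(C_{d+1},N)$ shows that the image of this map is $\Hom_H(B,N)$. The vanishing of $\Ext^1_H(B,N)$ then identifies the cokernel with $\Hom_H(\int^r,N)$.
\end{proof}

For a right module $I$, let $I^S$ be the left module with the same underlying space and action $h\cdot x=xS(h)$.

\begin{lem}\label{diag}
Let $H$ be a Noetherian Hopf algebra, $I$ a right module and $M$ a left module.
\begin{enumerate}
\item[(a)] There are isomorphisms $\Tor_i^H(I,M)\cong\Tor_i^H(\kk,I^S\ot M)$, natural in $M$.
\item[(b)] If $H$ has finite injective dimension and $I$ is injective, then $I^S\ot M$ has finite injective dimension.
\end{enumerate}
\end{lem}
\begin{proof}
For any module $Y$, the modules $H\ot Y$ and $Y\ot H$ are free. Indeed, let $H$ act on the space $H\ot Y$ through the first factor alone. The maps
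$$h\ot y\mapsto h_1\ot h_2y,\qquad h\ot y\mapsto h_1y\ot h_2$$
are then homomorphisms to the two modules. Their inverses are $h\ot y\mapsto h_1\ot S(h_2)y$ and $y\ot h\mapsto h_2\ot S^{-1}(h_1)y$.

(a) In $I^S\ot M$ we have
$$h\cdot(x\ot m)=xS(h_1)\ot h_2m,\qquad h_2\cdot(xh_1\ot m)=x\ot hm.$$
These identities show that the identity map of $I\ot M$ induces an isomorphism $\kk\ot_H(I^S\ot M)\cong I\ot_HM$. If $F_\bullet$ is a projective resolution of $M$, then $I^S\ot F_\bullet$ is a projective resolution of $I^S\ot M$. Taking homology gives (a).

(b) The module $I^S$ is injective, because $S$ is an anti-automorphism. By Iwanaga's theorem it has a finite projective resolution. Tensoring with $M$ gives a finite projective resolution of $I^S\ot M$. A second application of Iwanaga's theorem completes the proof.
\end{proof}

The following observation is known; see \cite{klny}.

\begin{lem}\label{supp}
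Let $Y$ and $M$ be modules over a Hopf algebra $H$, and let $L$ be a finite dimensional submodule of $Y\ot M$. Then $L\subseteq Y\ot M_0$ for some finite dimensional submodule $M_0$ of $M$.
\end{lem}
\begin{proof}
Let $M_0$ be the smallest subspace of $M$ with $L\subseteq Y\ot M_0$. It is finite dimensional, and it is spanned by the elements $(\xi\ot 1)(l)$ with $\xi\in Y^*$ and $l\in L$. For $h\in H$ and $l\in L$, we have
$$(1\ot h)l=(S(h_1)\ot1)(h_2\cdot l)\in Y\ot M_0.$$
Applying $\xi\ot1$ shows that $hM_0\subseteq M_0$.
\end{proof}

\begin{thm}\label{top}
Let $H$ be an AS-Gorenstein Hopf algebra of dimension $d$, and let $M$ be a nonzero finitely generated module.
\begin{enumerate}
\item[(a)] The restriction map $\Ext^d_H(M,H)\to\Ext^d_H(M_f,H)$ is an isomorphism. In particular, $\dim\Ext^d_H(M,H)=\dim M_f$.
\item[(b)] $j(M)=d$ if and only if $M$ is finite dimensional.
\end{enumerate}
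\end{thm}
\begin{proof}
(a) Let $I$ be an injective right module. For a finitely generated projective module $F$, we have $\Hom_{H^{op}}(\Hom_H(F,H),I)\cong I\ot_HF$. Apply this to a resolution of $M$, and use the exactness of $\Hom_{H^{op}}(-,I)$. Together with Lemmas \ref{diag} and \ref{dual}, this gives isomorphisms
\begin{align*}
\Hom_{H^{op}}(\Ext^d_H(M,H),I)&\cong\Tor_d^H(I,M)\\
&\cong\Tor_d^H(\kk,I^S\ot M)\\
&\cong\textstyle\Hom_H(\int^r,I^S\ot M),
\end{align*}
all natural in $M$.

As $\int^r$ is one dimensional, Lemma \ref{supp} shows that every homomorphism $\int^r\to I^S\ot M$ has its image in $I^S\ot M_f$. So the inclusion $M_f\to M$ induces an isomorphism on the last group. The restriction map therefore becomes an isomorphism under $\Hom_{H^{op}}(-,I)$ for every injective $I$, and so it is an isomorphism. The dimension formula follows from Lemma \ref{known}(a).

(b) A nonzero finite dimensional module has grade $d$ by Lemma \ref{known}(a). Conversely, let $j(M)=d$ and put $N=M/M_f$. For $i<d$, the outer terms of the exact sequence
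$$\Ext^{i-1}_H(M_f,H)\to\Ext^i_H(N,H)\to\Ext^i_H(M,H)$$
vanish. Moreover $N_f=0$, so $\Ext^d_H(N,H)=0$ by (a). Thus $j(N)>d$, which means that $N=0$.
\end{proof}

It is remarked in \cite[\S 2]{br} that an Auslander-Gorenstein, Krull-CM Hopf algebra is AS-Gorenstein as soon as $\Ext^d_H(\kk,H)$ is finite dimensional. Part (b) of the next theorem shows that this amounts to a condition on all simple modules.

\begin{thm}\label{simple}
Let $H$ be a Noetherian Hopf algebra that is Krull-CM.
\begin{enumerate}
\item[(a)] If $H$ is AS-Gorenstein, then every simple $H$-module is finite dimensional.
\item[(b)] If $H$ is Auslander-Gorenstein, then it is AS-Gorenstein if and only if every simple $H$-module is finite dimensional.
\end{enumerate}
\end{thm}
\begin{proof}
(a) All simple modules have Krull dimension zero, so they all have the same grade as $\kk$. This grade is the injective dimension of $H$, and Theorem \ref{top}(b) applies.

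(b) One implication is (a). For the other, let $d$ be the injective dimension. By Lemma \ref{crit} we have $j(\kk)=d$, so $\Ext^i_H(\kk,H)$ is nonzero exactly for $i=d$. The Auslander condition gives $\dt(\Ext^d_H(\kk,H))=0$. By (\ref{ineq}) this module has finite length, and hence finite dimension. The same holds on the other side, and we conclude by Lemma \ref{known}(b).
\end{proof}

A prime ideal $P$ of a Noetherian algebra $A$ is \emph{rational} if the center of the Goldie quotient ring of $A/P$ is algebraic over $\kk$.

\begin{thm}\label{pi}
Let $\kk$ be uncountable, and let $H$ be an affine AS-Gorenstein Hopf algebra in which every rational prime ideal is primitive. Then $H$ is Krull-CM if and only if it is PI.
\end{thm}
\begin{proof}
If $H$ is PI, then it is GK Cohen-Macaulay by \cite{wz}. Krull dimension and GK dimension agree on its finitely generated modules \cite[Cor. 10.16]{kl}, so $H$ is Krull-CM.

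Now suppose that $H$ is Krull-CM but not PI. Choose an ideal $P$ that is maximal subject to $A=H/P$ not being PI. If $A$ had nonzero ideals $I$ and $J$ with $IJ=0$, then it would satisfy the product of an identity of $A/I$ and an identity of $A/J$, taken in disjoint variables. Hence $A$ is prime. Let $Q$ be its Goldie quotient ring.

For each $n$, the values of the standard polynomial of degree $n$ generate a nonzero ideal of $A$. Choose a regular element $c_n$ in this ideal. A proper prime factor of $A$ is PI, so it satisfies a standard identity by Posner's theorem. Thus every nonzero prime ideal of $A$ contains some $c_n$. Every nonzero ideal contains a product of nonzero primes, and therefore a product of elements $c_n$.

Let $B$ be the subalgebra of $Q$ generated by $A$ and the elements $c_n^{-1}$. It has countable dimension. For a central element $w$ of $Q$, the set $\{a\in A\mid wa\in A\}$ is a nonzero ideal, so it contains a product $c$ of elements $c_n$. Then $w=(wc)c^{-1}\in B$. It follows that the center of $Q$ is a field of countable dimension over the uncountable field $\kk$, and so it is algebraic over $\kk$.

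Hence $P$ is rational, and by hypothesis it is primitive. By Theorem \ref{simple}(a), $A$ is finite dimensional. This contradicts the choice of $P$.
\end{proof}

For connected Hopf algebras no extra hypothesis is needed.

\begin{prop}\label{conn}
Let $\kk$ be algebraically closed of characteristic zero, and let $H$ be a connected Hopf algebra of finite GK dimension. Then $H$ is Krull-CM if and only if it is commutative.
\end{prop}
\begin{proof}
Let $\{H_n\}$ be the coradical filtration. By Zhuang's results \cite{zh}, $H$ is Noetherian and AS-Gorenstein (see \cite[Thm. 3.3(vii)]{br}), and its associated graded algebra is a polynomial algebra in finitely many variables. In particular, the Lie algebra $\mk g$ of primitive elements is finite dimensional. If $H$ is commutative, then it is a polynomial algebra, which is Krull-CM.

Suppose that $H$ is not commutative. We claim that there is a nonzero primitive element of the form $x=[a,b]$ with $[x,a]=0$.

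Assume first that $\mk g$ is not abelian. If $[y,x]=\lambda x$ for some $x,y\in\mk g$ with $x\neq0$ and $\lambda\neq0$, take $a=x$ and $b=-\lambda^{-1}y$. Otherwise every $\ad y$ is nilpotent, so $\mk g$ is nilpotent by Engel's theorem. We then take for $x$ a nonzero commutator in the last nonzero term of its lower central series.

Assume next that $\mk g$ is abelian. Write $H_n^+=H_n\cap\ker\varepsilon$. Choose $a\in H_m^+$ and $b\in H_n^+$ with $x=[a,b]\neq0$, where $m\leq n$ and $m+n$ is minimal. Since $H_1^+=\mk g$, we have $n\geq2$. By \cite[Lemma 5.3.2]{mo},
$$\Delta(a)-a\ot1-1\ot a\in H^+_{m-1}\ot H^+_{m-1},$$
and similarly for $b$. The minimality of $m+n$ therefore gives
$$\Delta(x)=[\Delta(a),\Delta(b)]=x\ot1+1\ot x.$$
As $1+m<m+n$, it also gives $[x,a]=0$. This proves the claim.

On a finite dimensional module, $x^i=[a,x^{i-1}b]$ has trace zero for all $i\geq1$, so $x$ acts nilpotently. On the other hand, $1-x$ has no left inverse in $H$, because the associated graded algebra is a domain. Let $\mk m$ be a maximal left ideal containing $1-x$. Then $x$ fixes a nonzero vector of the simple module $H/\mk m$, so this module is infinite dimensional. By Theorem \ref{simple}(a), $H$ is not Krull-CM.
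\end{proof}

\begin{eg}
Let $\mk g$ be a finite dimensional complex Lie algebra. By Proposition \ref{conn}, $U(\mk g)$ is Krull-CM if and only if $\mk g$ is abelian.
\end{eg}

\section{Krull Cohen-Macaulay group algebras}

In this section $G$ is a polycyclic-by-finite group. By Theorem \ref{poly}(a) and Lemma \ref{crit}, $\kk G$ is Krull-CM exactly when
$$\Kdim M=\dt(M)=h(G)-j(M)$$
for all nonzero finitely generated modules $M$.

\begin{lem}\label{index}
Let $N$ be a normal subgroup of finite index in $G$. Then $\kk G$ is Krull-CM if and only if $\kk N$ is.
\end{lem}
\begin{proof}
We have $\kk G\cong\Hom_{\kk N}(\kk G,\kk N)$ as left $\kk G$-modules. Hence
$$\Ext^i_{\kk G}(M,\kk G)\cong\Ext^i_{\kk N}(M,\kk N)$$
for every $\kk G$-module $M$, and restriction preserves grade. Induction preserves grade too, because $\kk G$ is a free $\kk N$-module of finite rank. Both functors preserve Krull dimension by (K2), and $h(G)=h(N)$. The lemma follows.
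\end{proof}

\begin{prop}\label{nilp}
If $\kk$ is absolute and $G$ is a finitely generated nilpotent group, then $\kk G$ is Krull-CM.
\end{prop}
\begin{proof}
In view of (\ref{ineq}), it suffices to show that $\Kdim M\geq\dt(M)$ for every nonzero finitely generated module $M$. We use induction on $n=\dt(M)$, the case $n=0$ being trivial. Let $n>0$. Passing to a quotient, we may assume that $M$ is critical.

The module $M$ is infinite dimensional by Lemma \ref{known}(a). Since it is finitely generated, the image $\overline G$ of $G$ in $GL(M)$ is infinite. An infinite finitely generated nilpotent group has a central element of infinite order. Let $z\in\overline G$ be such an element.

Let $W$ be a simple quotient of $M$. By Theorem \ref{poly}(d), $W$ is finite dimensional. The entries of the matrix of $z$ on $W$ generate a finite field, so $z^e$ acts trivially on $W$ for some $e\geq1$. Put $f=z^e-1$. This is an endomorphism of $M$, because $z$ is central in $\overline G$. It is nonzero, because $z$ has infinite order. It is not surjective, because its image lies in the kernel of $M\to W$.

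By Lemma \ref{pit}, $f$ is injective and $\dt(M/fM)=n-1$. The induction hypothesis gives $\Kdim M/fM\geq n-1$. Every factor of the infinite chain
$$M\supset fM\supset f^2M\supset\cdots$$
is isomorphic to $M/fM$. Therefore $\Kdim M\geq n$.
\end{proof}

Over an absolute field, all simple modules of a polycyclic group algebra are finite dimensional, by Roseblade's theorem \cite{rb}. So Theorem \ref{simple} cannot exclude the remaining groups. For them we exhibit a permutation module whose Krull dimension is too small.

\begin{lem}\label{plinth}
Suppose that $G$ is not nilpotent-by-finite. Then there are subgroups $B\subseteq F$ of $G$ and an element $t\in G$ normalizing both, with the following properties.
\begin{enumerate}
\item[(i)] The subgroup $L=\langle F,t\rangle$ is subnormal in $G$, and $L=F\rtimes\langle t\rangle$ with $\langle t\rangle$ infinite.
\item[(ii)] $B$ is normal in $F$, and $\Lambda=F/B$ is free abelian of rank $r\geq2$.
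\item[(iii)] Every positive power of $t$ acts irreducibly on $\QQ\ot_\ZZ\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $G_0$ as in Theorem \ref{poly}(b), and put $F=G_0'$. The finitely generated abelian group $G_0/F$ acts on $F/F'$ and on $V=\QQ\ot_\ZZ F/F'$.

Suppose that all eigenvalues of all elements of $G_0$ on $V$ are roots of unity. Let $t_1,\dots,t_s$ generate $G_0$ modulo $F$. Choose $e\geq1$ such that each $t_i^e$ acts unipotently on $V$ and trivially on the torsion subgroup of $F/F'$. The endomorphisms $t_i^e-1$ of $F/F'$ commute and are nilpotent. Hence $G_1/F'$ is nilpotent, where $G_1=\langle F,t_1^e,\dots,t_s^e\rangle$. By Theorem \ref{poly}(c), $G_1$ is nilpotent. But it has finite index in $G$, a contradiction.

So some $u\in G_0$ has an eigenvalue on $V$ that is not a root of unity. Consider the pairs $(n,W)$, where $n\geq1$ and $W$ is a nonzero quotient of $V$ by a $u^n$-stable subspace, such that no eigenvalue of $u^n$ on $W$ is a root of unity. Such pairs exist by the primary decomposition of $u$. Choose one with $r=\dim W$ minimal, and put $t=u^n$. By minimality, every positive power of $t$ acts irreducibly on $W$.

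Let $B$ be the kernel of $F\to W$. Then $\Lambda=F/B$ is a $t$-stable lattice spanning $W$, which gives (iii). If $r=1$, then $t$ acts on $\Lambda$ by $\pm1$, contrary to the choice of $W$. This gives (ii). Finally, $F$ acts trivially on $W$ while $t$ acts with infinite order, so $\langle t\rangle$ is infinite and meets $F$ trivially. Since $L$ contains $G_0'$, it is normal in $G_0$. This gives (i).
\end{proof}

\begin{prop}\label{expo}
If $G$ is not nilpotent-by-finite, then $\kk G$ is not Krull-CM, for any field $\kk$.
\end{prop}
\begin{proof}
Keep the notation of Lemma \ref{plinth}. Put $T=B\rtimes\langle t\rangle$ and $c=h(G)-h(L)$, and note that $h(L)-h(T)=r$. We show that the permutation module $M=\kk[G/T]$ violates the Krull-CM condition.

The $\kk L$-module $\kk[L/T]$ is isomorphic to $\kk\Lambda$, with $F$ acting by multiplication and $t$ by conjugation. Its submodules are the $t$-stable ideals of $\kk\Lambda$. By Theorem \ref{poly}(e), all its proper quotients are finite dimensional, so $\Kdim\kk[L/T]\leq1$. There is a subnormal series from $L$ to $G$ in which $c$ factors are infinite cyclic and the others are finite. Inducing along this series and using (K1) and (K2), we obtain
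$$\Kdim M\leq 1+c.$$

On the other hand, $\Ext^i_{\kk G}(M,\kk G)\cong\Ext^i_{\kk T}(\kk,\kk G)$. As $\kk G$ is free over the Noetherian algebra $\kk T$, this is a direct sum of copies of $\Ext^i_{\kk T}(\kk,\kk T)$. By Theorem \ref{poly}(a), it is nonzero exactly for $i=h(T)$. Hence
$$\dt(M)=h(G)-h(T)=r+c\geq2+c>\Kdim M.\qedhere$$
\end{proof}

We can now prove the classification.

\begin{thm}\label{main}
Let $G$ be a polycyclic-by-finite group and $\kk$ a field. Then $\kk G$ is Krull-CM if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is abelian-by-finite;
\item[(b)] $G$ is nilpotent-by-finite and $\kk$ is absolute.
\end{enumerate}
\end{thm}
\begin{proof}
A commutative Laurent polynomial algebra is Krull-CM. So (a) is sufficient by Lemma \ref{index}. Condition (b) is sufficient by Lemma \ref{index} and Proposition \ref{nilp}.

Conversely, let $\kk G$ be Krull-CM. By Proposition \ref{expo}, $G$ has a nilpotent normal subgroup $N$ of finite index, and $\kk N$ is Krull-CM by Lemma \ref{index}. It is AS-Gorenstein, so all its simple modules are finite dimensional by Theorem \ref{simple}(a). By Theorem \ref{poly}(d), either $\kk$ is absolute or $N$ is abelian-by-finite.
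\end{proof}

\begin{cor}
Over every absolute field there is an affine Noetherian Hopf algebra that is Auslander-Gorenstein, AS-Gorenstein and Krull-CM, but is not PI.
\end{cor}

This follows from the example below.

\begin{eg}\label{heis}
Let $\kk$ be an absolute field of characteristic $p$, and let
$$G=\langle x,y,z\mid xy=zyx,\ xz=zx,\ yz=zy\rangle$$
be the integral Heisenberg group. By Theorems \ref{poly}(a) and \ref{main}, $H=\kk G$ is an affine Noetherian Hopf algebra that is Auslander-Gorenstein, AS-Gorenstein and Krull-CM, of dimension $3$.

Let $\ell\neq p$ be a prime, and let $\zeta$ be a primitive $\ell$-th root of unity in the algebraic closure $\overline\kk$. On a space with basis $\{e_i\mid i\in\ZZ/\ell\ZZ\}$, put
$$xe_i=\zeta^ie_i,\qquad ye_i=e_{i+1},\qquad ze_i=\zeta e_i.$$
This defines a surjection from $\overline\kk G$ onto $M_\ell(\overline\kk)$. A multilinear identity of $H$ would therefore hold in $M_\ell(\overline\kk)$ for arbitrarily large $\ell$, which is impossible. Thus $H$ is not PI.

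The algebra $H$ has GK dimension $4$, so it is not GK Cohen-Macaulay. Moreover, by Theorem \ref{main}, $\kk(s)\ot H$ is not Krull-CM over the rational function field $\kk(s)$. So for Hopf algebras the Krull-CM property neither implies the GK Cohen-Macaulay property nor survives extension of the base field.
\end{eg}

\begin{thebibliography}{99}

\bibitem{bl} J. P. Bell and W. H. Leung, \emph{The Dixmier-Moeglin equivalence for cocommutative Hopf algebras of finite Gelfand-Kirillov dimension}, Algebr. Represent. Theory 17 (2014), 1843--1852.

\bibitem{be} G. M. Bergman, \emph{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. 157 (1971), 459--469.

\bibitem{br} K. A. Brown, \emph{Report on AS-Gorenstein Hopf algebras}, arXiv:2605.00774.

\bibitem{bg} K. A. Brown and K. R. Goodearl, \emph{Homological aspects of Noetherian PI Hopf algebras and irreducible modules of maximal dimension}, J. Algebra 198 (1997), 240--265.

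\bibitem{bz} K. A. Brown and J. J. Zhang, \emph{Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra 320 (2008), 1814--1850.

\bibitem{ha} P. Hall, \emph{On the finiteness of certain soluble groups}, Proc. London Math. Soc. (3) 9 (1959), 595--622.

\bibitem{iw} Y. Iwanaga, \emph{On rings with finite self-injective dimension II}, Tsukuba J. Math. 4 (1980), 107--113.

\bibitem{klny} S. Kolb, M. Lorenz, B. Nguyen and R. Yammine, \emph{On the adjoint representation of a Hopf algebra}, Proc. Edinb. Math. Soc. 63 (2020), 1092--1099.

\bibitem{kl} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand-Kirillov Dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem{le} T. Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. 34 (1992), 277--300.

\bibitem{lwz} D.-M. Lu, Q.-S. Wu and J. J. Zhang, \emph{Homological integral of Hopf algebras}, Trans. Amer. Math. Soc. 359 (2007), 4945--4975.

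\bibitem{mr} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised ed., Amer. Math. Soc., 2001.

\bibitem{mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conf. Ser. in Math. 82, Amer. Math. Soc., 1993.

\bibitem{ro} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, 1996.

\bibitem{rb} J. E. Roseblade, \emph{Group rings of polycyclic groups}, J. Pure Appl. Algebra 3 (1973), 307--328.

\bibitem{sc} A. Sciandra, \emph{A noetherian Hopf algebra has bijective antipode}, arXiv:2610.15473.

\bibitem{wz} Q.-S. Wu and J. J. Zhang, \emph{Noetherian PI Hopf algebras are Gorenstein}, Trans. Amer. Math. Soc. 355 (2003), 1043--1066.

\bibitem{zh} G. Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand-Kirillov dimension}, J. London Math. Soc. 87 (2013), 877--898.

\end{thebibliography}

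\end{document}
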